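\documentclass[english]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zloc}{\Z_{(p)}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\kbar}{\overline{k}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\psibar}{\overline{\psi}}
\newcommand{\ebar}{\overline{\varepsilon}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
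\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Inert}{In}

\begin{document}
\title{Congruences and ordinarity for crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Qp$ be a finite extension. We classify the parallel Hodge--Tate weights in which every crystalline representation of $G_K$ that is congruent to an ordinary one of the same weights is itself ordinary. There is no restriction on $p$, on $K$, on the dimension or on the size of the weights. The proof attaches a polygon to the reduction of a crystalline representation, and shows that this polygon can meet the Hodge polygon only where the Newton polygon does.
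\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, and consider a cuspidal eigenform of weight $r+1\ge2$ and level prime to $p$. If its Hecke eigenvalue $a_p$ is a unit, then by a theorem of Deligne the inertia group at $p$ acts on the semisimplified mod $p$ representation through $1$ and $\ebar^{-r}$, where $\varepsilon$ is the cyclotomic character. Fontaine proved the converse for $r\le p$ (see \cite[Thms.~2.5, 2.6]{Edi}). In small weight, then, ordinarity is preserved by congruences. In large weight it is not.

The same question arises for crystalline representations of any dimension. Ordinary representations are the ones to which Hida theory and the ordinary automorphy lifting theorems apply, while in practice it is often only the reduction mod $p$ that one controls. So one would like to know in exactly which weights the reduction decides whether a crystalline representation is ordinary.

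We answer this question for parallel weights, which include the weights of all $\Qp$-linear representations, and all weights when $K=\Qp$. Call a positive integer $r$ \emph{resonant} if
\[(p-1)m<r<pm\qquad\text{for some }m\in\Z.\]
The resonant integers are $2p-1$; $3p-2,\,3p-1$; $4p-3,\,4p-2,\,4p-1$; and so on. They make up about half of $[1,p(p-1)]$, and every larger integer is resonant.

\begin{ithm}[Theorem~\ref{thm:classification}]\label{ithm:A}
Let $K/\Qp$ be a finite extension with ramification index $e$, and let $\lambda_1\le\dots\le\lambda_n$ be integers. The following are equivalent.
\begin{enumerate}
\item Every crystalline $\rho\colon G_K\to\GL_n(\Zpbar)$ which has Hodge--Tate weights $\lambda_1,\dots,\lambda_n$ at each embedding, and satisfies $\rhobar^{\sss}|_{I_K}\simeq\bigoplus_j\ebar^{-\lambda_j}$, is ordinary.
\item Either $e=1$ and no difference $\lambda_l-\lambda_j$ is resonant, or $e>1$ and $e(\lambda_n-\lambda_1)\le p-1$.
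\end{enumerate}
\end{ithm}

For unramified $K$ it follows that ordinarity is detected mod $p$ throughout the range $[0,2p-2]$, about twice the Fontaine--Laffaille range, and in no longer interval. Corollary~\ref{cor:geometry} gives the consequence for smooth proper schemes.

One direction of Theorem~\ref{ithm:A} comes from a result about arbitrary labeled weights $\lambda$ and arbitrary reductions. For each embedding of the residue field of $K$, indexed by an integer $t$, we define two convex polygons on $[0,n]$. The first, $H_t$, is a weighted sum of the labeled Hodge polygons; for parallel weights its slopes are $e\lambda_j/(p-1)$. The second, the \emph{inertial polygon} $\Inert_t$, is computed from $\lambda$ and $\rhobar^{\sss}|_{I_K}$ alone.

\begin{ithm}[Theorem~\ref{thm:HN}]\label{ithm:B}
Let $\rho$ be crystalline. Then $\Inert_t$ lies on or above $H_t$, and has the same endpoints. If for a single $t$ the two polygons meet at the abscissa $i$, then the Newton and Hodge polygons of $\rho$ meet at $i$.
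\end{ithm}

There is also a converse, which extends the theorems of Deligne and Fontaine to $\GL_n$. Let $a_i(\rho)\in\Zpbar$ be the trace of the linearised crystalline Frobenius on the $i$th exterior power, divided by the factor dictated by the Hodge polygon. For automorphic $\rho$ these are, up to normalisation, the eigenvalues of the Hecke operators at $p$ (\emph{cf.}\ \cite[\S4]{EGH}).

\begin{ithm}[Corollary~\ref{cor:satake}]\label{ithm:C}
Suppose that $K$ is unramified, $p>n$, and $1\le\lambda_{\kappa,j+1}-\lambda_{\kappa,j}\le p$ for all embeddings $\kappa$ and all $j$. Fix $0<i<n$, and suppose that for one $\kappa$ we have
\[\lambda_{\kappa,j}-\lambda_{\kappa,l}\not\equiv1,\dots,n-1\pmod p\qquad\text{whenever }j\le i<l.\]
Then for crystalline $\rho$ with weights $\lambda$, the image of $a_i(\rho)$ in $\Fpbar$ depends only on $\rhobar^{\sss}$. It is nonzero exactly when the two polygons attached to $\kappa$ meet at $i$.
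\end{ithm}

\subsection*{Remark on non-parallel weights.}
For general $\lambda$ we obtain an explicit sufficient condition for ordinarity to be detected mod $p$, which needs to be checked for only one $t$ (Corollary~\ref{cor:ordinary}). We prove that this condition is necessary only when the weights are parallel.

\subsection*{Remarks on related papers.}
For unramified $K$ and weights in $[0,p-2]$, the question is settled by Fontaine--Laffaille theory \cite{FL}, and reductions in the range $[0,p]$ are studied in \cite{GLS,Bar1}. For $n=2$ and $K=\Qp$ one has the Breuil--M\'ezard formula in all weights, and we claim no novelty in that case. Caruso and Savitt \cite{CS} compare the Hodge polygon with a tame inertia polygon for weights in $[0,r]$ with $er<p-1$, where the digits of tame characters are unambiguous. Levin and Wang-Erickson \cite{LWE} compare it with polygons attached to Kisin modules; these depend on the module and not only on $\rhobar$.

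The strongest general result that we know is due to Bhatt, Gee and Kisin \cite{BGK}. For unramified $K$ they show that mod $p$ crystalline Kisin modules are $\mu_p$-equivariant, and deduce that the inertial weights of $\rhobar$ are strongly linked to the Hodge--Tate weights. This restricts which $\rhobar$ can occur, whereas our question concerns the Frobenius slopes of all lifts of a $\rhobar$ that does occur. The congruence in Proposition~\ref{prop:residues} below is a weak form of their constraint, and the idea of obtaining such congruences from an integral Sen operator appears in \cite{BGK,GL}. We include a direct proof of the form that we need. What is new here is the canonical polygon, the case of equality, and the resulting classification.

Lee \cite{Lee} proves that the Hecke eigenvalues at $p$ are determined by $\rhobar$, and are even functions on a component of the Emerton--Gee stack, for sufficiently generic Serre weights. Theorem~\ref{ithm:C} is only a pointwise statement, but it imposes a congruence condition at just one embedding, and just on the pairs separated by $i$.

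\subsection*{Discussion of the proofs.}
The reduction of the Kisin module of $\rho$ is a lattice in $\rhobar\otimes C^\flat$. Measuring it against a flag stable under inertia gives $n$ rational numbers, its slopes. Their polygon lies above $H_t$, and strictly above wherever the Newton polygon leaves the Hodge polygon. The difficulty is that $\rhobar$ determines the slopes only modulo $\Z$.

For unramified $K$, an estimate of Gee, Liu and Savitt \cite{GLS} for the Galois action on the Kisin module lets us show that the slopes are also congruent modulo $p$ to the negatives of the Hodge--Tate weights, in an unknown order. Matching these two lists of residues is a transport problem on a circle, and $\Inert_t$ is its optimal solution. The ordinary matching is optimal precisely when there is no resonance.

The counterexamples come from the theta operator when $e=1$, and from the multiplicity bounds of Gee and Kisin \cite{GK} when $e>1$.

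\subsection*{Outline of the paper.}
Section~\ref{sec:polygons} defines the polygons, and Section~\ref{sec:kisin} collects what we use about Kisin modules. The main technical result is proved in Section~\ref{sec:slopes}. We deduce Theorems~\ref{ithm:B} and~\ref{ithm:C} in Section~\ref{sec:HN}, and finish the proof of Theorem~\ref{ithm:A} in Section~\ref{sec:examples}.

\subsection{Notation and conventions}

\subsubsection{Galois theory}
Let $K/\Qp$ be finite, with residue field $k$, ramification index $e$, inertial degree $f$ and uniformiser $\pi$. Write $G_K\supset I_K\supset P_K$ for its absolute Galois group and the inertia and wild inertia subgroups. Fix a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, let $G_\infty\subset G_K$ be its stabiliser, and put $I_\infty=I_K\cap G_\infty$. The polynomials $X^{p^m}-\pi$ stay irreducible over the maximal tame extension of $K$. Hence $P_K$ permutes the compatible systems transitively, and $I_K=P_KI_\infty$.

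Our representations are defined over a sufficiently large finite extension $E\subset\Qpbar$ of $\Qp$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$.

\subsubsection{Period rings}
Let $C$ be the completion of $\overline K$, and $C^\flat$ its tilt, with valuation ring $R$ and maximal ideal $\fm_R$. We identify the residue fields of $C$ and $C^\flat$ with $\kbar$, and regard $\kbar$ as a subring of $R$. Put $\Ainf=W(R)$, with its usual map $\theta\colon\Ainf\to\cO_C$, and embed $\fS=W(k)[[u]]$ in $\Ainf$ by $u\mapsto[\pi^\flat]$. We also write $u$ for $\pi^\flat\in R$, and normalise the valuation $v$ of $C^\flat$ by $v(u)=1$.

Let $\zeta=(1,\zeta_p,\dots)\in R$ be a system of primitive $p$-power roots of unity, and put $\mu=[\zeta]-1$. The kernel of $\theta$ is generated by $\mu/\varphi^{-1}(\mu)$, and also by the minimal polynomial $E(u)\in\fS$ of $\pi$.

\subsubsection{Tame characters}
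For $s\in\Zloc$ let $\omega_s\colon I_K\to\kbar^\times$ be the character $g\mapsto g(u^s)/u^s\bmod\fm_R$. This identifies $\Zloc/\Z$ with the group of continuous characters $I_K\to\kbar^\times$, and $\ebar|_{I_K}=\omega_{e/(p-1)}$.

Fix an isomorphism $\iota_0\colon\Fpbar\to\kbar$, and for $t\in\Z$ put $\iota_t(a)=\iota_0(a)^{p^t}$. The \emph{$t$-slope} of a character $\chi\colon I_K\to\Fpbar^\times$ is the class $s\in\Zloc/\Z$ such that $\iota_t\circ\chi=\omega_{-s}$. Let $\Sigma_t$ be the set of embeddings $\kappa\colon K\to\Qpbar$ whose reduction $\overline\kappa$ makes $\iota_t\circ\overline\kappa$ the inclusion $k\subset\kbar$. It has $e$ elements and depends only on $t$ modulo $f$.

\subsubsection{Hodge--Tate weights}
The cyclotomic character has weight $-1$. The \emph{Hodge type} of $\rho$ is the collection $\lambda=(\lambda_{\kappa,1}\le\dots\le\lambda_{\kappa,n})_\kappa$ of its labeled weights; it is \emph{parallel} if it does not depend on $\kappa$. We call $i$ a \emph{break} of $\lambda$ if $\lambda_{\kappa,i}<\lambda_{\kappa,i+1}$ for some $\kappa$. A crystalline representation of type $\lambda$ is \emph{ordinary} if it has an increasing $G_K$-stable full flag whose $j$th graded piece has weights $(\lambda_{\kappa,j})_\kappa$.

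\section{Polygons}\label{sec:polygons}

For a multiset $s$ of $n$ real numbers, let $P_s(i)$ be the sum of its $i$ smallest elements. We regard $P_s$ as the convex polygon with slopes $s$. Write $s\preceq s'$ if $P_s(i)\ge P_{s'}(i)$ for all $i$, with equality for $i=n$.

\subsection{The Newton and Hodge polygons}
Let $\rho$ be crystalline of type $\lambda$, and let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $\varphi^f$ on $D_{\cris}(\rho)$, ordered by valuation. The Newton polygon has slopes $\nu_j=v_p(\alpha_j)$, and the Hodge polygon has slopes $\eta_j=\frac1e\sum_\kappa\lambda_{\kappa,j}$. Weak admissibility gives $\nu\preceq\eta$. We call $i$ a \emph{contact point} of $\rho$ if $P_\nu(i)=P_\eta(i)$, and we put
\[a_i(\rho)=\prod_\kappa\kappa(\pi)^{-(\lambda_{\kappa,1}+\dots+\lambda_{\kappa,i})}\sum_{j_1<\dots<j_i}\alpha_{j_1}\cdots\alpha_{j_i}\in\Zpbar.\]
This is a nonunit unless $i$ is a contact point. The next lemma is a standard form of the Hodge--Newton decomposition of \cite{Kat79}.

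\begin{lem}\label{lem:HN}
\begin{enumerate}
\item If $i$ is a break and a contact point, then $\rho$ has a subrepresentation $\rho'$ with weights $(\lambda_{\kappa,1},\dots,\lambda_{\kappa,i})_\kappa$, and $a_i(\rho)$ and $a_i(\rho')$ are units with the same reduction.
\item The representation $\rho$ is ordinary if and only if $\nu=\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Comparing the polygons at $i-1$, $i$ and $i+1$ gives $\nu_i\le\eta_i<\eta_{i+1}\le\nu_{i+1}$. So the part $D'$ of $D_{\cris}(\rho)$ of slope at most $\nu_i$ has rank $i$. Its Hodge number is at most its Newton number, which is the least value that the Hodge number of a rank $i$ submodule can take. Thus $D'$ is weakly admissible with the stated weights, and it defines $\rho'$. The term $\alpha_1\cdots\alpha_i$ is the only one of least valuation in the sum defining $a_i(\rho)$.

(2) An ordinary $\rho$ has $\nu=\eta$, because this holds for characters. Conversely, if $\nu=\eta$, then by (1) there is a filtration in the required order whose graded pieces have a single weight at each $\kappa$. Each piece is a twist of an unramified representation by a character, so the filtration refines to a full flag.
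\end{proof}

\subsection{Crossings}
Put $N=p$ if $e=1$, and $N=1$ if $e>1$. Two multisets of $n$ elements of $\Zloc$ are \emph{equivalent} if they have the same image in $\Zloc/\Z$, the same image in $\Zloc/N\Zloc$ (both as multisets), and the same sum.

\begin{defn}
Two elements $a<b$ of $\Zloc$ \emph{cross} if there is an integer $d$ with $0<d<b-a$ and $d\equiv b-a\pmod{N\Zloc}$. A multiset is \emph{uncrossed} if no two of its elements cross.
\end{defn}

The proof of the following lemma adapts the usual description of optimal transport on a circle by monotone matchings on its universal cover (see e.g.\ \cite{DSS}).

\begin{lem}\label{lem:uncross}
Every multiset $s$ is equivalent to exactly one uncrossed multiset $s^\circ$, and $s^\circ\preceq s$.
\end{lem}

\begin{proof}
If $a<b$ cross, replace them by $a+d$ and $b-d$. This keeps their classes modulo $\Z$ and exchanges their classes modulo $N$, so the new multiset is equivalent to the old one. It is smaller for $\preceq$, and has strictly smaller sum of squares. Denominators stay bounded, so after finitely many steps we reach an uncrossed multiset.

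For uniqueness, attach to each $a\in\Zloc$ the set of points $(x,y)\in\Z\times N\Zloc$ with $y-x=a$. This is a single orbit under translation by $(N,N)$. The class of $x$ modulo $N$ is that of $-a$. The class of $y$ modulo $N\Z$ is determined by that of $a$ modulo $\Z$, since $N\Zloc\cap\Z=N\Z$. Let $\Gamma$ be the multiset union of the orbits attached to the elements of $s$. Its two projections then depend only on the equivalence class of $s$. Fix nondecreasing enumerations $(x_m)_{m\in\Z}$ and $(y_m)_{m\in\Z}$ of them, so that $x_{m+n}=x_m+N$ and $y_{m+n}=y_m+N$.

Suppose that $\Gamma$ contains $(x,y)$ and $(x',y')$ with $x<x'$ and $y>y'$. Then $y'-x'$ and $y-x$ cross, with $d=x'-x$. So if $s$ is uncrossed, $\Gamma$ is totally ordered by the product order, and consists of the points $(x_m,y_{m+c})$ for some $c\in\Z$. The sum of $s$ is then
\[\sum_{m=1}^n(y_{m+c}-x_m)=cN+\sum_{m=1}^n(y_m-x_m).\]
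This determines $c$, and hence $s$.
\end{proof}

\subsection{The inertial polygon}
For a Hodge type $\lambda$ put
\[\lambda_{t,j}=\sum_{\kappa\in\Sigma_t}\lambda_{\kappa,j},\qquad h_{t,j}=\sum_{m\ge1}\frac{\lambda_{t+m,j}}{p^m}=\frac1{p^f-1}\sum_{m=1}^fp^{f-m}\lambda_{t+m,j}\in\Zloc.\]
Let $h_t$ be the multiset $h_{t,1}\le\dots\le h_{t,n}$, and put $H_t=P_{h_t}$. We have
\begin{equation}\label{eq:h}
p\,h_{t-1,j}=\lambda_{t,j}+h_{t,j},\qquad\text{and so}\qquad h_{t,j}\equiv-\lambda_{t,j}\pmod p.
\end{equation}

\begin{defn}\label{defn:admissible}
Let $\rhobar\colon G_K\to\GL_n(\Fpbar)$ be continuous. A multiset $s$ of $n$ elements of $\Zloc$ is \emph{admissible} for $(\rhobar,\lambda,t)$ if:
\begin{enumerate}
\item its image in $\Zloc/\Z$ is the multiset of $t$-slopes of the characters in $\rhobar^{\sss}|_{I_K}$;
\item its image in $\Zloc/N\Zloc$ is $\{-\lambda_{t,1},\dots,-\lambda_{t,n}\}$; and
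\item its sum is $H_t(n)$.
\end{enumerate}
If admissible multisets exist, then exactly one is uncrossed, by Lemma~\ref{lem:uncross}. Its polygon is the \emph{inertial polygon} $\Inert_t=\Inert_t(\rhobar,\lambda)$.
\end{defn}

\begin{lem}\label{lem:criterion}
If $e>1$, then $h_t$ is uncrossed if and only if $h_{t,n}-h_{t,1}\le1$. If $e=1$, then $h_t$ is uncrossed if and only if there are no $j<l$ and $m\in\Z$ with
\[(\lambda_{t,l}-\lambda_{t,j})/p<m<h_{t-1,l}-h_{t-1,j}.\]
For parallel $\lambda$, the multiset $h_t$ is uncrossed if and only if condition \textup{(2)} of Theorem~\ref{ithm:A} holds.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, put $r=\lambda_{t,l}-\lambda_{t,j}$. By \eqref{eq:h}, the integers congruent to $h_{t,l}-h_{t,j}$ are the $d=pm-r$, and the inequalities $0<d<h_{t,l}-h_{t,j}$ become the displayed ones. For the last claim, substitute $h_{t,j}=e\lambda_j/(p-1)$.
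\end{proof}

\section{Kisin modules with coefficients}\label{sec:kisin}

Let $T$ be a $G_K$-stable $\cO$-lattice in an $n$-dimensional crystalline representation $V$ with non-negative weights, and put $\Tbar=T/\varpi$. Let $\widehat\fS=K[[E(u)]]\subset B_{\dR}^+$ be the completion of $\fS[1/p]$ at $E(u)$.

\begin{thm}[Kisin; Gee--Liu--Savitt]\label{thm:kisin}
There is a $\varphi$-stable submodule $\fM\subset(T\otimes_{\Z_p}\Ainf)^{G_\infty}$, free of rank $n$ over $\fS\otimes_{\Z_p}\cO$, with the following properties.
\begin{enumerate}
\item The map $\varphi^*\fM\to\fM$ is bijective after inverting $E(u)$. Moreover $\fM\otimes_\fS W(C^\flat)=T\otimes_{\Z_p}W(C^\flat)$, and $(\fM/\varpi)[1/u]=(\Tbar\otimes_{\F_p}k((u))^{\mathrm{sep}})^{G_\infty}$.
\item The $\varphi$-module $(\fM/u\fM)[1/p]$ is isomorphic to $D_{\cris}(V)$.
\item Inside $V\otimes_{\Qp}B_{\dR}$ we have
\[\widehat\fS\cdot\varphi(\fM)=\widehat\fS\otimes_KD_{\dR}(V),\qquad\widehat\fS\cdot\fM=\sum_aE(u)^{-a}\,\widehat\fS\otimes_K\Fil^aD_{\dR}(V).\]
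\item For all $g\in G_K$ we have $(g-1)\fM\subset u\,\varphi^{-1}(\mu)\Ainf\cdot\fM$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1)--(3) see \cite[\S\S1.2, 2.1]{Kis06}, and \cite[\S2.1]{Bar2} for the covariant normalisation. Part (4) is essentially \cite[Cor.~4.10]{GLS} when $p>2$. It is proved in this form, for all $p$, in \cite[\S2.1]{Bar2}.
\end{proof}

Let $\fM_t$ be the summand of $\fM$ on which $W(k)$ acts through the embeddings in $\Sigma_t$. It is free of rank $n$ over $\cO[[u]]$, and $\varphi(\fM_t)\subset\fM_{t+1}$. Put
\[M_t=\fM_t\otimes_{\cO[[u]],\iota_t}\kbar[[u]],\qquad W_t=\Tbar\otimes_{\F,\iota_t}C^\flat.\]
These depend only on $t$ modulo $[\F:\F_p]$. The group $I_K$ acts diagonally on $W_t$. By (1), $M_t$ is a submodule of $W_t$ fixed pointwise by $I_\infty$, and $M_t\otimes_{\kbar[[u]]}C^\flat=W_t$.

Give $\bigwedge^iW_t$ the valuation $v$ whose unit ball is $\bigwedge^i\Tbar\otimes R$. Frobenius on $C^\flat$ induces $\varphi\colon\bigwedge^iW_t\to\bigwedge^iW_{t+1}$, extending the Frobenius of $\bigwedge^iM_t$, and $v(\varphi(x))=p\,v(x)$.

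\section{The slopes of a Kisin module}\label{sec:slopes}

This section proves the following result.

\begin{thm}\label{thm:slopes}
Let $\rho$ be crystalline of type $\lambda$, and let $t\in\Z$. There is a multiset $s$, admissible for $(\rhobar,\lambda,t)$, such that $s\preceq h_t$, and such that $P_s(i)>H_t(i)$ whenever $i$ is not a contact point of $\rho$.
\end{thm}

Twisting by $\varepsilon^{-1}$ adds $e$ to each $\lambda_{t,j}$, and adds $e/(p-1)\equiv-e\pmod p$ to each $h_{t,j}$ and each $t$-slope. It does not change the contact points. We may therefore assume that the weights are non-negative, and use the notation of Section~\ref{sec:kisin}.

\subsection{Definition of the slopes}
After enlarging $\F$, choose a basis $b_1,\dots,b_n$ of $\Tbar$ in which $I_K$ is upper triangular, with diagonal characters $\chi_1,\dots,\chi_n$. By the theory of the field of norms, $I_\infty$ is the absolute Galois group of $\kbar((u))$. So by Theorem~\ref{thm:kisin}(1) and Galois descent, the flag of $W_t$ defined by the $b_j$ comes from a flag of $M_t[1/u]$. Intersecting with $M_t$, we find a $\kbar[[u]]$-basis $x_1,\dots,x_n$ of $M_t$ with
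\begin{equation}\label{eq:triangular}
x_j\in b_j\otimes c_j+\sum_{l<j}b_l\otimes C^\flat,\qquad 0\ne c_j\in\kbar((u))^{\mathrm{sep}}.
\end{equation}
Put $s_j=v(c_j)$ and $s=\{s_1,\dots,s_n\}$.

Since $x_j$ is fixed by $I_\infty$, we have $g(c_j)=\iota_t(\chi_j(g))^{-1}c_j$ for $g\in I_\infty$. Hence $c_j\in\kbar((u^{1/m}))$ for some $m$ prime to $p$, and $s_j\in\Zloc$. It also follows that $\iota_t\circ\chi_j=\omega_{-s_j}$ on $I_\infty$, and so on $I_K=P_KI_\infty$. This is condition (1) of Definition~\ref{defn:admissible}.

\subsection{Exterior powers}

\begin{prop}\label{prop:wedge}
The least valuation $w$ of an element of $\bigwedge^iM_t$ satisfies $w\ge H_t(i)$. The inequality is strict if $i$ is not a contact point, and is an equality if $i=n$.
\end{prop}

\begin{proof}
For $a\in\Z$ put
\[Q_a=\prod_{\kappa\in\Sigma_a}(u-\kappa(\pi))^{\lambda_{\kappa,1}+\dots+\lambda_{\kappa,i}},\qquad d_a=\deg Q_a=\lambda_{a,1}+\dots+\lambda_{a,i}.\]
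By Theorem~\ref{thm:kisin}(3), the matrix of $\varphi\colon\fM_{a-1}\to\fM_a$ has elementary divisors $(u-\kappa(\pi))^{\lambda_{\kappa,j}}$ at $u=\kappa(\pi)$. So its $i\times i$ minors are divisible by $Q_a$ in the unique factorisation domain $\cO[[u]]$, and we have maps
\[\varphi'=Q_a^{-1}\varphi\colon\textstyle\bigwedge^i\fM_{a-1}\to\bigwedge^i\fM_a.\]

Let $m$ be a positive multiple of $[\F:\F_p]$. Since $Q_a\equiv u^{d_a}\pmod\varpi$, on $\bigwedge^iM_t$ we have
\[\varphi^m=u^{D}\varphi'^{\,m},\qquad D=p^{m-1}d_{t+1}+\dots+d_{t+m}=(p^m-1)H_t(i).\]
Applying this to an element of valuation $w$ gives $p^mw\ge D+w$, that is, $w\ge H_t(i)$.

By Theorem~\ref{thm:kisin}(2), the least valuation of an eigenvalue of $\varphi'^{\,f}$ on $\bigwedge^i(\fM_t/u)$ is $P_\nu(i)-P_\eta(i)$. If $i$ is not a contact point, then $\varphi'^{\,f}$ is therefore nilpotent modulo $(u,\varpi)$. For large $m$ we get $p^mw\ge D+1+w$, and so $w>H_t(i)$.

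If $i=n$, then $\varphi'$ takes a generator to a generator, because by Theorem~\ref{thm:kisin}(1) the determinant of $\varphi$ has no prime factors other than the $u-\kappa(\pi)$. So $p^mw=D+w$.
\end{proof}

Let $J\subset\{1,\dots,n\}$ have $i$ elements. By \eqref{eq:triangular}, the coefficient of $\bigwedge_{j\in J}b_j$ in $\bigwedge_{j\in J}x_j$ is $\prod_{j\in J}c_j$. Hence
\begin{equation}\label{eq:minor}
\sum_{j\in J}s_j\ge v\Big(\bigwedge_{j\in J}x_j\Big)\ge w,
\end{equation}
with equality throughout when $i=n$.

\subsection{The action of wild inertia}

\begin{prop}\label{prop:residues}
If $e=1$, then the multisets $\{s_j\}$ and $\{-\lambda_{t,j}\}$ agree modulo $p$.
\end{prop}

\begin{proof}
Choose $\tau\in P_K$ with $\tau(\pi^\flat)=\zeta\pi^\flat$. We compute the leading term of $\tau-1$ on $M_t$ in two ways. Here $E(u)=u-\pi$, and we put
\[z=\frac{\tau(E(u))}{E(u)}-1=\frac{u\mu}{E(u)}.\]
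This is a unit of $\Ainf$ times $u\varphi^{-1}(\mu)$, and its image in $R$ is $\zeta-1$. In particular $z_0=\theta(z)$ is a nonzero element of the maximal ideal of $\cO_C$. Let $\mathbf m$ be a basis of $\fM$ over $\fS\otimes\cO$. By Theorem~\ref{thm:kisin}(4),
\[\tau(\mathbf m)=\mathbf m(1+z\widetilde B),\qquad\widetilde B\in M_n(\Ainf\otimes_{\Z_p}\cO).\]

Work in the component belonging to the unique $\kappa\in\Sigma_t$. Choose a basis $\delta_1,\dots,\delta_n$ of this component of $D_{\dR}(V)$ adapted to the filtration. By Theorem~\ref{thm:kisin}(3), the elements $E(u)^{-\lambda_{t,j}}\delta_j$ form a basis of this component of $\widehat\fS\cdot\fM$. The $\delta_j$ are fixed by $\tau$, so
\[1+z\widetilde B=A^{-1}\diag\big((1+z)^{-\lambda_{t,j}}\big)\,\tau(A)\]
for some $A\in\GL_n(\widehat\fS\otimes_{K,\kappa}E)$. As $\theta(\widehat\fS)=K$, we have $\theta(\tau(A))=\theta(A)$. Thus the $\kappa$-component of $\theta(\widetilde B)$ has characteristic polynomial
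\[\prod_j\Big(X-\frac{(1+z_0)^{-\lambda_{t,j}}-1}{z_0}\Big)\in\cO_C[X],\]
which reduces to $\prod_j(X+\lambda_{t,j})$.

Let $B\in M_n(R)$ be the image of $\widetilde B$ under the map $\Ainf\otimes\cO\to R$ defined by $\iota_t$. The composite of this map with $R\to\kbar$ factors through $\theta$ and the $\kappa$-component. Hence $B\bmod\fm_R$ has characteristic polynomial $\prod_j(X+\lambda_{t,j})$.

Now write the basis \eqref{eq:triangular} as $\mathbf x=\mathbf mY$ with $Y\in\GL_n(\kbar[[u]])$. Since $\tau(Y)\equiv Y$ modulo $(\zeta-1)u$, we have
\[\tau(\mathbf x)=\mathbf x\,(1+(\zeta-1)B'),\qquad B'\in M_n(R),\quad B'\equiv Y^{-1}BY\pmod{\fm_R}.\]
The element $\tau$ preserves the flag, and $\chi_j(\tau)=1$. So $B'$ is upper triangular, with diagonal entries $(\tau(c_j)/c_j-1)/(\zeta-1)$.

Expand $c_j=\sum_{a\ge s_j}\gamma_au^a$ in $\kbar((u^{1/m}))$. As $\tau$ is wild, $\tau(u^a)=\zeta^au^a$. Moreover $(\zeta^a-1)/(\zeta-1)$ lies in $R$ and is congruent to $a$ modulo $\fm_R$. The $j$th diagonal entry of $B'$ is therefore congruent to $s_j$, and $\prod_j(X-s_j)=\prod_j(X+\lambda_{t,j})$ in $\F_p[X]$.
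\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
We have checked condition (1) of Definition~\ref{defn:admissible}. Condition (2) is Proposition~\ref{prop:residues} if $e=1$, and is empty otherwise. Condition (3) and the inequalities follow from \eqref{eq:minor} and Proposition~\ref{prop:wedge}.
\end{proof}

Taking $n=1$ recovers the familiar formula for characters: the reduction of a crystalline character of type $\lambda$ has $t$-slope $h_{t,1}$.

\section{Hodge--Newton decompositions modulo $p$}\label{sec:HN}

\begin{thm}\label{thm:HN}
Let $\rho$ be crystalline of type $\lambda$, and let $t\in\Z$. Then $\Inert_t(\rhobar,\lambda)$ is defined, lies on or above $H_t$, and has the same endpoints. If $\Inert_t(i)=H_t(i)$, then $i$ is a contact point of $\rho$.
\end{thm}

\begin{proof}
Let $s$ be as in Theorem~\ref{thm:slopes}. Lemma~\ref{lem:uncross} gives $\Inert_t(i)\ge P_s(i)\ge H_t(i)$, and the second inequality is strict unless $i$ is a contact point.
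\end{proof}

\subsection{Ordinary representations}
Call a crystalline $\rho$ \emph{residually ordinary} if $\rhobar^{\sss}|_{I_K}$ is the same as for an ordinary crystalline representation of the same Hodge type.

\begin{cor}\label{cor:ordinary}
If $h_t$ is uncrossed for some $t$, then every residually ordinary crystalline representation of type $\lambda$ is ordinary.
\end{cor}

\begin{proof}
The $t$-slopes of $\rhobar^{\sss}|_{I_K}$ are the $h_{t,j}$, so $h_t$ is admissible by \eqref{eq:h}. As it is uncrossed, $\Inert_t=H_t$. Every $i$ is then a contact point by Theorem~\ref{thm:HN}, and Lemma~\ref{lem:HN}(2) applies.
\end{proof}

\begin{cor}\label{cor:geometry}
Let $K$ be unramified, let $X$ be smooth and proper over $\cO_K$, and let $m\le2p-2$. Let $T$ be the torsion-free quotient of $H^m_{\textup{\'et}}(X_{\overline K},\Z_p)$. The Newton polygon of $H^m_{\cris}(X_k)$ equals the Hodge polygon of $H^m_{\dR}(X_K)$ if and only if
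\[(T/p)^{\sss}|_{I_K}\simeq\bigoplus_j(\ebar^{-j})^{\oplus\dim H^{m-j}(X_K,\Omega^j)}.\]
\end{cor}

\begin{proof}
No integer less than $2p-1$ is resonant. Combine the crystalline comparison theorem \cite{Fal} with Lemmas~\ref{lem:HN}(2) and~\ref{lem:criterion} and Corollary~\ref{cor:ordinary}.
\end{proof}

\subsection{Frobenius eigenvalues}

\begin{thm}\label{thm:satake}
Let $K$ be unramified, and let $i$ be a break of $\lambda$. Suppose that, for some $t$, no integer $d$ with $0<d\le h_{t,n}-h_{t,1}$ is congruent modulo $p$ to any $\lambda_{t,j}-\lambda_{t,l}$ with $j\le i<l$. Then for crystalline $\rho$ of type $\lambda$, the element $a_i(\rho)$ is a unit if and only if $\Inert_t(i)=H_t(i)$, and its image in $\Fpbar$ depends only on $\rhobar^{\sss}$.
\end{thm}

\begin{proof}
If $\Inert_t(i)=H_t(i)$, then $a_i(\rho)$ is a unit by Theorem~\ref{thm:HN} and Lemma~\ref{lem:HN}(1).

Conversely, suppose that $a_i(\rho)$ is a unit. Let $\rho'$ be the subrepresentation given by Lemma~\ref{lem:HN}(1), let $\rho''$ be the quotient, and let $s'$ and $s''$ be the slopes of their inertial polygons. Theorem~\ref{thm:HN} shows that $s'\subset[h_{t,1},h_{t,i}]$ and $s''\subset[h_{t,i+1},h_{t,n}]$, and $h_{t,i}<h_{t,i+1}$ because $i$ is a break. So for $a\in s'$ and $b\in s''$ we have
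\[0<b-a\le h_{t,n}-h_{t,1},\qquad b-a\equiv\lambda_{t,j}-\lambda_{t,l}\pmod p\]
for some $j\le i<l$. By hypothesis, $a$ and $b$ do not cross, and $b-a\notin\Z$. Thus $s'\cup s''$ is admissible and uncrossed, and $\Inert_t(i)=\sum_{a\in s'}a=H_t(i)$.

We have also shown that $\rhobar'$ and $\rhobar''$ have no inertial character in common. Hence $(\rhobar')^{\sss}$ is the sum of those constituents of $\rhobar^{\sss}$ whose $t$-slopes occur among the first $i$ slopes of $\Inert_t$. In particular $\det\rhobar'$ depends only on $\rhobar^{\sss}$. Two crystalline characters with the same weights and the same reduction differ by an unramified character with trivial reduction. So the reduction of $a_i(\rho')=a_1(\det\rho')$ is determined, and it equals that of $a_i(\rho)$.
\end{proof}

\begin{cor}\label{cor:satake}
Theorem~\ref{ithm:C} holds.
\end{cor}

\begin{proof}
Choose $t$ with $\Sigma_t=\{\kappa\}$. Since $p>n$, we have $h_{t,n}-h_{t,1}\le(n-1)p/(p-1)<n$, so Theorem~\ref{thm:satake} applies.
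\end{proof}

\section{Non-ordinary lifts}\label{sec:examples}

It remains to construct counterexamples in the excluded weights. It will suffice to do so in dimension two.

\subsection{The unramified case}

\begin{prop}\label{prop:theta}
If $r$ is resonant, then there is a crystalline $\rho\colon G_K\to\GL_2(\Zpbar)$ with parallel weights $\{0,r\}$ which is residually ordinary but not ordinary.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:HN}(2), restriction to an open subgroup preserves non-ordinarity, so we may take $K=\Qp$. Let $m$ be the largest integer with $(p-1)m<r$, and put $j=r-(p-1)m$. Then $1\le j\le p-1$, and $j<m$ because $r$ is resonant. Hence
\[w:=r+1-j(p+1)=(p-1)(m-j)-j+1\ge1.\]

Choose nontrivial primitive Dirichlet characters $\psi_1,\psi_2$ of conductors prime to $p$, with $\psi_1\psi_2(-1)=(-1)^w$. Let $M\ge5$ be the product of their conductors. The Eisenstein series
\[g=\sum_{a\ge1}\Big(\sum_{d\mid a}\psi_1(a/d)\psi_2(d)d^{w-1}\Big)q^a\]
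is an eigenform of weight $w$ on $\Gamma_1(M)$ with integral coefficients. The operator $\Theta=q\,d/dq$ on mod $p$ modular forms raises the weight by $p+1$ \cite{Kat77}. So $\Theta^j\overline g$ is a mod $p$ cuspidal eigenform of weight $r+1$, and it is killed by $T_p$.

Since $r+1\ge2$ and $M\ge5$, mod $p$ cusp forms of this weight and level lift to characteristic zero. By \cite[Lemme~6.11]{DS} there is a cuspidal eigenform of weight $r+1$ on $\Gamma_1(M)$ whose character is congruent to $\psi_1\psi_2$, whose eigenvalue $a_p$ is a nonunit, and which has
\[a_\ell\equiv\psi_1(\ell)\ell^j+\psi_2(\ell)\ell^{j+w-1}\qquad\text{for all primes }\ell\nmid Mp.\]

Let $\rho$ be the restriction to $G_{\Qp}$ of its cohomologically normalised Galois representation. It is crystalline with weights $\{0,r\}$, and Frobenius has trace $a_p$ \cite{Sai}, so $\rho$ is not ordinary. By the theorems of Chebotarev and Brauer--Nesbitt, $\rhobar^{\sss}|_{I_{\Qp}}\simeq\ebar^{-j}\oplus\ebar^{-(j+w-1)}$. Finally, $j\equiv r$ and $j+w-1\equiv0$ modulo $p-1$.
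\end{proof}

\subsection{The ramified case}
Let $\rhobar\colon G_K\to\GL_2(\F)$ be continuous, and let $\lambda$ be a Hodge type with $\lambda_{\kappa,1}<\lambda_{\kappa,2}$ for all $\kappa$. Write $R^\lambda$ for the reduced $p$-torsion-free quotient of the framed deformation ring of $\rhobar$ that classifies crystalline lifts of type $\lambda$. If nonzero, it has dimension $5+[K:\Qp]$ \cite{Kis08}. Define a representation of $\GL_2(k)$ by
\[L_\lambda=\bigotimes_\kappa\big({\det}^{\lambda_{\kappa,1}}\otimes\Sym^{\lambda_{\kappa,2}-\lambda_{\kappa,1}-1}k^2\big)\otimes_{k,\overline\kappa}\Fpbar.\]

We use the following result of \cite[\S\S4.3--4.5]{GK}. The function $\mathbf e$ records the multiplicities of patched modules, and part (2) rests on the lifting theorems of \cite{BLGGT}.

\begin{thm}[Gee--Kisin]\label{thm:GK}
Suppose that $p>2$. There is a function $\mathbf e$ from finite-dimensional $\Fpbar$-representations of $\GL_2(k)$ to $\Z_{\ge0}$, depending on $\rhobar$ and additive in exact sequences, such that for every such $\lambda$:
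\begin{enumerate}
\item the Hilbert--Samuel multiplicity of $R^\lambda/\varpi$ is at least $\mathbf e(L_\lambda)$;
\item $\mathbf e(L_\lambda)\ge1$ if $\rhobar$ has a potentially diagonalisable crystalline lift of type $\lambda$.
\end{enumerate}
\end{thm}

Reducible two-dimensional crystalline representations are potentially diagonalisable \cite[Lem.~1.4.3]{BLGGT}.

\begin{prop}\label{prop:ramified}
If $e>1$ and $er\ge p$, then there is a crystalline $\rho\colon G_K\to\GL_2(\Zpbar)$ with parallel weights $\{0,r\}$ which is residually ordinary but not ordinary.
\end{prop}

\begin{proof}
Crystalline characters exist with any prescribed weights. If the weights of such a character sum to $c$ over every $\Sigma_t$, then its reduction has $t$-slope $c/(p-1)$.

Suppose first that $e\ge p$. Let $\psi$ have weight $r$ at $p-1$ embeddings in each $\Sigma_t$, and weight $0$ at the others. Then $\psibar$ is unramified, so $\psi\oplus\varepsilon^{-r}\psi^{-1}$ is residually ordinary. Both of its Newton slopes are positive, so it is not ordinary.

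Now suppose that $1<e<p$, so that $p>2$ and $r\ge2$. Let $\lambda$ be the parallel type $\{0,r\}$. Choose one embedding $\kappa_t$ in each of the $f$ sets $\Sigma_t$. For $0\le j\le e(r-1)/2$, let $\lambda^{(j)}$ have weights $\{j,\,e(r-1)+1-j\}$ at each $\kappa_t$, and $\{0,1\}$ elsewhere. Since $e\ge2$, the Clebsch--Gordan formula shows that in characteristic zero ${\det}^j\otimes\Sym^{e(r-1)-2j}$ occurs in $(\Sym^{r-1})^{\otimes e}$ for each such $j$. Comparing characters, we find that for any $\rhobar$ and any such $j\ge1$,
\begin{equation}\label{eq:mult}
\mathbf e(L_\lambda)\ge\mathbf e(L_{\lambda^{(0)}})+\mathbf e(L_{\lambda^{(j)}}).
\end{equation}

Put $c=\min(p-1,\,er-p+1)$ and $j=\min(c,\lfloor e(r-1)/2\rfloor)$. Then $j\ge1$ and $0\le c-j\le\lceil e/2\rceil\le e-1$. Let $\psi$ be a crystalline character with weight $j$ at each $\kappa_t$, weight $1$ at $c-j$ further embeddings in each $\Sigma_t$, and weight $0$ elsewhere. Let $\psi'$ be a crystalline character such that $\psi\oplus\psi'$ has type $\lambda^{(j)}$. Their weights sum over $\Sigma_t$ to $c$ and $er-c$, so on inertia $\{\psibar,\psibar'\}=\{1,\ebar^{-r}\}$. After an unramified twist of $\psi$ we may assume that $\psibar/\psibar'\notin\{1,\ebar,\ebar^{-1}\}$.

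If $\ebar^r$ is ramified, put $\rhobar=\psibar\oplus\psibar'$. Otherwise, let $\rhobar$ be a nonsplit reduction of a crystalline extension of $\psi'$ by $\psi$. One exists because $H^1(G_K,\cO(\psi/\psi'))$ is torsion-free, and its saturated submodule $H^1_f$ is nonzero, as $\psi$ has the smaller weight at $\kappa_t$. In both cases $\rhobar$ has a reducible crystalline lift of type $\lambda^{(j)}$, and has exactly one stable line on which inertia acts trivially. Let $\chi_1$ be the character on this line, and $\chi_2$ the quotient.

Lift $\chi_1$ to an unramified character, and $\chi_2$ to a crystalline character with the larger weights of $\lambda^{(0)}$. Since $H^2(G_K,\chi_1/\chi_2)=0$, the representation $\rhobar$ lifts to an extension of these characters. This extension is crystalline, because the relevant $H^1_f$ and $H^1$ both have dimension $[K:\Qp]$. By Theorem~\ref{thm:GK} and \eqref{eq:mult}, the ring $R^\lambda/\varpi$ therefore has multiplicity at least $2$.

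Let $R^{\mathrm{ord}}$ classify the lifts of $\rhobar$ in which the chosen line lifts to a stable unramified line, with inertia acting on the quotient by $\varepsilon^{-r}$. As $\chi_1/\chi_2\ne1,\ebar$, this is a quotient of the framed deformation ring, and is a power series ring over $\cO$ in $4+[K:\Qp]$ variables \cite[\S2.4.2]{CHT}. If all crystalline lifts of type $\lambda$ were ordinary, then $R^\lambda$ would be a quotient of $R^{\mathrm{ord}}$ of the same dimension. It would then equal $R^{\mathrm{ord}}$, and the multiplicity would be $1$. So some lift of type $\lambda$ is not ordinary, and all of them are residually ordinary.
\end{proof}

\begin{thm}\label{thm:classification}
For a parallel Hodge type $\lambda_1\le\dots\le\lambda_n$, conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{ithm:A} are equivalent.
\end{thm}

\begin{proof}
That (2) implies (1) follows from Lemma~\ref{lem:criterion} and Corollary~\ref{cor:ordinary}. If (2) fails, then for some $j<l$, Proposition~\ref{prop:theta} or~\ref{prop:ramified} gives a residually ordinary, non-ordinary $\rho_0$ with weights $\{0,\lambda_l-\lambda_j\}$. The representation
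\[(\rho_0\otimes\varepsilon^{-\lambda_j})\oplus\bigoplus_{m\ne j,l}\varepsilon^{-\lambda_m}\]
is residually ordinary of type $\lambda$. Its multisets of Newton and Hodge slopes differ, because those of $\rho_0$ do. By Lemma~\ref{lem:HN}(2) it is not ordinary.
\end{proof}

\end{document}
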